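# A short proof of Lysenko's formula for the Whittaker coefficients of metaplectic Eisenstein sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lysenko proved that the most non-degenerate Whittaker coefficients of the geometric Eisenstein series for $\widetilde{\mathrm{SL}}_2$ are central values of quadratically twisted $L$-functions. His proof goes through a computation of all stalks of a twisted intersection complex on Zastava space. We give a short proof of the full theorem, in families, that avoids this computation. The main observation is that the Eisenstein kernel is pulled back from the stack of rank one coherent sheaves on the curve, and that Zastava space maps smoothly to that stack.

## 1. The theorem

Let $k$ be an algebraically closed field of characteristic $p>2$. Let $X$ be a smooth projective connected curve over $k$ of genus $g$, with canonical bundle $\Omega$. We use $\overline{\mathbb Q}_\ell$-sheaves with $\ell\neq p$. Functors are derived and Tate twists are ignored. Fix a nontrivial character $\psi$ of $\mathbb F_p$, and write $\mathcal L_\psi(h)$ for the Artin–Schreier sheaf of a function $h$.

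We often omit $\otimes$ between line bundles. For a line bundle $L$ and a coherent sheaf $F$ on $X$, put
$$L'=\Omega L^{-1},\qquad \lambda(F)=\det R\Gamma(X,F).$$
The line $\lambda$ is multiplicative in short exact sequences, and Serre duality gives $\lambda(L')\cong\lambda(L)$.

For an $\ell$-adic sheaf $\mathcal G$ on $X$, put $\mathcal G^{(\theta)}=(\mathrm{sym}_*\mathcal G^{\boxtimes\theta})^{S_\theta}$, where $\mathrm{sym}:X^\theta\to X^{(\theta)}$ is the addition map. The definitions below are those of [Ly1].

### The Eisenstein sheaf

The stack $\mathrm{Bun}_G$ classifies rank two bundles $M$ with $\det M\cong\Omega$. The gerbe $\widetilde{\mathrm{Bun}}_G$ classifies in addition a line $\mathcal B$ with $\mathcal B^2\cong\lambda(M)$.

The stack $\overline{\mathrm{Bun}}_B$ classifies $M\in\mathrm{Bun}_G$ with a line bundle $L$ and an injection $L\hookrightarrow M$, fibrewise injective in families. It is smooth of dimension $4g-4-2\deg L$. Put
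$$\overline{\mathrm{Bun}}_{\tilde B}=\overline{\mathrm{Bun}}_B\times_{\mathrm{Bun}_G}\widetilde{\mathrm{Bun}}_G,$$
and let $\bar p$ be its projection to $\widetilde{\mathrm{Bun}}_G$.

On the open substack $\mathrm{Bun}_B$ where $L$ is a subbundle, we have $M/L=L'$ and hence $\lambda(M)\cong\lambda(L)^2$. Over this locus, the isomorphisms of square roots $\mathcal B\cong\lambda(L)$ form a $\mu_2$-torsor. Let $W$ be the associated rank one local system, and let $\mathrm{IC}_{B,W}$ be its perverse intermediate extension to $\overline{\mathrm{Bun}}_{\tilde B}$.

Let $E$ be a rank one local system on $X$. Let $AE$ be the corresponding multiplicative local system on $\mathrm{Bun}_1$, whose pullback under $D\mapsto\mathcal O(D)$ is $E^{(\theta)}$. The Eisenstein sheaf is
$$K_E=\mathrm{Eis}(AE[\dim \mathrm{Bun}_1])=\bar p_!\big(\mathrm{IC}_{B,W}\otimes AE_{L\Omega^{-1}}\big).$$
It is a direct sum indexed by $\deg L$.

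### Its Whittaker coefficients

Let $\mathrm{RCov}^d$ classify pairs $(N,s)$, where $N$ is a line bundle of degree $d/2$ and $s\in H^0(N^2)$ is a nonzero section with simple zeros. This stack has dimension $d$ for even $d\geq0$, and is empty for odd $d$. In the notation of [Ly1], $N=\mathcal E^{-1}$ and $s=s_2$.

Let $\phi:Y\to X$ be the double cover $y^2=s$, and let $\mathcal E_0$ be the anti-invariant part of $\phi_*\overline{\mathbb Q}_\ell$. We use the same notation for the universal objects over $\mathrm{RCov}^d$.

Write the points of a second copy of $\mathrm{Bun}_B$ as extensions
$$0\to N'\to M\to N\to0, \tag{1}$$
and let $\tilde\nu:\mathrm{Bun}_B\to\widetilde{\mathrm{Bun}}_G$ send (1) to $(M,\lambda(N'))$. Serre duality pairs the class of (1) with $s$, giving a function $\langle M,s\rangle$. With $\mathrm{pr}:\mathrm{Bun}_B\times_{\mathrm{Bun}_1}\mathrm{RCov}^d\to\mathrm{RCov}^d$, the Whittaker coefficient is
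$$\begin{aligned}\mathrm{Wh}_E&=\mathrm{Four}_\psi(\tilde\nu^*K_E)[\mathrm{dim.rel}\,\tilde\nu]\big|_{\mathrm{RCov}^d}\\&=\mathrm{pr}_!\big(\tilde\nu^*K_E\otimes\mathcal L_\psi(\langle M,s\rangle)\big)[2d+4-4g].\end{aligned}\tag{2}$$
The shift is the sum of the rank $d+1-g$ of $\mathrm{Bun}_B\to\mathrm{Bun}_1$ and the relative dimension $d+3-3g$ of $\tilde\nu$.

**Theorem** (Lysenko [Ly1, Theorem 4]). *For every $E$ and every even $d\ge0$, there is an isomorphism on $\mathrm{RCov}^d$*
$$\mathrm{Wh}_E\;\cong\;AE_{N\Omega^{-1}}\otimes\bigoplus_{\theta\ge0}q_{\theta!}(E^*\otimes\mathcal E_0)^{(\theta)}[\theta+d],$$
*where $q_\theta:\mathrm{RCov}^d\times X^{(\theta)}\to\mathrm{RCov}^d$ is the projection. In particular, the fibre at $(N,s)$ is*
$$AE_{N\Omega^{-1}}[\dim\mathrm{RCov}^d]\otimes\bigoplus_{\theta\ge0}R\Gamma\big(X^{(\theta)},(E^*\otimes\mathcal E_0)^{(\theta)}\big)[\theta].$$
*If $d>0$, then $\mathrm{Wh}_E[-d]$ is a local system.*

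The statement in [Ly1] has one more factor, a line $A_{\mathcal E}$ with trivial square that comes from a Fourier transform. Lemmas 3 and 4 below show that this line is constant, so we omit it. Our isomorphism depends only on a basis of the Gauss line of §2 and, for each $(d,\theta)$, a square root of one scalar. These choices are independent of $E$ and of $(N,s)$.

### Previous work

The theorem geometrizes a computation of Maass [Ma]. The proof in [Ly1] has four ingredients.

1. Zastava space is used as a local model for $\mathrm{IC}_{B,W}$, following [BFGM].
2. The behaviour of $\mathrm{IC}_{B,W}$ along strata is controlled by equivariance under Hecke groupoids (§§2–3 and §4.1.3 there).
3. The Fourier transform of the Zastava sheaf is identified with another intermediate extension (Proposition 6).
4. The latter sheaf is described completely (Propositions 4, 5, 7 and 8). This takes an induction on $\theta$ using factorization, equivariance, the contraction principle and purity, together with an auxiliary small map.

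The sequel [Ly2] treats covers of any degree. For the double cover it again reduces the Fourier transform to the description of the Zastava sheaf. Taylor [Ta] computes Whittaker coefficients of Eisenstein sheaves in the non-metaplectic case. I know of no other proof of the theorem.

### What is new

The proof below keeps the idea of ingredient 3, which is reproved in Lemma 4, and replaces the other three.

- Both $\overline{\mathrm{Bun}}_B$ and Zastava space map smoothly to the stack of rank one coherent sheaves, with no condition on degrees, and $\mathrm{IC}_{B,W}$ descends to a gerbe over that stack. This replaces ingredients 1 and 2.
- At every point that the theorem involves, the boundary divisor in the dual of Zastava space has normal crossings. This replaces ingredient 4.

There is no induction, and no use of weights, the decomposition theorem, the contraction principle or Whittaker categories. No result of [Ly1], [Ly2] or [BFGM] is used. The separate description of all stalks of $\mathrm{IC}_{B,W}$ in [Ly1, Theorem 3] is neither needed nor reproved.

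Some of the tools have precedents. Stacks of coherent sheaves and their extensions entered the theory of Eisenstein sheaves with Laumon [La2]. Determining such a Fourier transform on a dense open set is also the method of Sawin [Sa]. Hase-Liu [HL] combines that method with a normal crossings argument for Kummer sheaves of resultants. These last two papers concern multiple Dirichlet series over $\mathbb F_q(t)$.

## 2. Standard facts

Let $P$ be a line bundle on a stack $S$ and let $a$ be a section of $P^2$. The *Kummer sheaf* $\mathcal K(a)$ is the anti-invariant part of the direct image of $\overline{\mathbb Q}_\ell$ under the double cover $\{y\in P:y^2=a\}\to S$. It is a rank one local system with trivial square on $\{a\ne0\}$, extended by zero. It commutes with pullback and satisfies $\mathcal K(ab)=\mathcal K(a)\otimes\mathcal K(b)$. By definition, $\mathcal E_0=\mathcal K(s)$.

For $S$ smooth and $\mathcal F$ a local system on an open substack $j:U\hookrightarrow S$, put
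$$\mathrm{ic}\,\mathcal F=j_{!*}(\mathcal F[\dim S])[-\dim S].$$
We write $\mathrm{ic}\,\mathcal K(a)$ for the extension from $\{a\ne0\}$. There is a canonical map $\mathcal K(a)\to\mathrm{ic}\,\mathcal K(a)$.

Besides base change and the Künneth formula, we use four facts about $\ell$-adic sheaves. See [LO] for perverse sheaves on stacks.

**(F1)** The operation $\mathrm{ic}$ commutes with smooth pullback. If $S$ is connected, $U$ is nonempty and $\mathcal F$ has rank one, then $(\mathrm{ic}\,\mathcal F)[\dim S]$ is a simple perverse sheaf. Two simple perverse sheaves with isomorphic nonzero restrictions to an open substack are isomorphic [BBD, §§4.2–4.3].

**(F2)** The Fourier transform on a vector bundle is an equivalence on perverse sheaves, so it preserves simplicity [La1, §§1.2–1.3].

**(F3)** Suppose that near a point, $a$ is a unit times $t_1\cdots t_r$, where the $t_i$ have linearly independent differentials. Then $\mathcal K(a)\to\mathrm{ic}\,\mathcal K(a)$ is an isomorphism near that point. Indeed, smooth pullback and Künneth reduce this to $\mathcal K(t)$ on $\mathbb A^1$, where $j_!=j_*$ because the monodromy is $-1$.

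**(F4)** For a nonzero linear form $h$ on $\mathbb A^n$, we have $R\Gamma_c(\mathbb A^n,\mathcal L_\psi(h))=0$. Also,
$$R\Gamma_c\big(\mathbb A^1,\mathcal K(u)\otimes\mathcal L_\psi(u)\big)=\mathfrak g[-1],$$
where $\mathfrak g$ is one-dimensional [De, §§2 and 4]. We call $\mathfrak g$ the Gauss line.

## 3. The Eisenstein kernel depends only on $M/L$

Let $\mathcal C$ be the algebraic stack of coherent sheaves on $X$ of generic rank one, with torsion allowed. It is smooth because $\mathrm{Ext}^2$ vanishes on a smooth curve.

For $F\in\mathcal C$ put $L_F=(\det F)'$, and let $\widetilde{\mathcal C}\to\mathcal C$ be the gerbe of square roots of $\lambda(L_F)\lambda(F)$. On the open locus where $F$ is a line bundle, $F=L_F'$, so $\lambda(L_F)$ is one such square root. This defines a local system $W$ exactly as in §1. Put
$$\mathcal J=\mathrm{ic}\,W\quad\text{on }\widetilde{\mathcal C}.$$

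**Lemma 1.** *The map $c:\overline{\mathrm{Bun}}_{\tilde B}\to\widetilde{\mathcal C}$ given by $(L\hookrightarrow M,\mathcal B)\mapsto(M/L,\mathcal B)$ is smooth, and*
$$\mathrm{IC}_{B,W}=c^*\mathcal J[4g-4-2\deg L].$$

*Proof.* Put $F=M/L$. An isomorphism $\det M\cong\Omega$ is the same as an isomorphism $L\cong L_F$. Hence $\overline{\mathrm{Bun}}_B$ is the open substack, where $M$ is locally free, of the stack of extensions
$$0\to L_F\to M\to F\to0.$$
Since $\mathrm{Ext}^2$ vanishes, $R\mathrm{Hom}(F,L_F)$ is represented locally on $\mathcal C$ by a complex of vector bundles $C^0\to C^1$. The stack of extensions is then $[C^1/C^0]$, which is smooth over $\mathcal C$.

The identity $\lambda(M)=\lambda(L_F)\lambda(F)$ shows that $c$ is the base change of $\overline{\mathrm{Bun}}_B\to\mathcal C$ to $\widetilde{\mathcal C}$. The two local systems $W$ correspond by construction. Now apply (F1). ∎

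Fix an integer $\theta$. Let $\mathcal X$ classify an extension (1) and an injection $L\hookrightarrow M$, with $\deg N=d/2$ and $\deg L=d/2-\theta$. Let $f:\mathcal X\to\widetilde{\mathcal C}$ send such a point to $(M/L,\lambda(N'))$. By (2), Lemma 1 and base change, $\mathrm{Wh}_E$ is the direct sum over $\theta$ of
$$\mathrm{Wh}^\theta_E=\pi_!\big(f^*\mathcal J\otimes AE_{L\Omega^{-1}}\otimes\mathcal L_\psi(\langle M,s\rangle)\big)[2\theta+d], \tag{3}$$
where $\pi:\mathcal X\times_{\mathrm{Bun}_1}\mathrm{RCov}^d\to\mathrm{RCov}^d$ is the projection. The shift is $(4g-4-d+2\theta)+(2d+4-4g)$.

Let $Z\subset\mathcal X$ be the open substack where the composite $L\to M\to N$ is nonzero. This is Zastava space. On its complement, $L\subset N'$.

**Lemma 2.** *The complement of $Z$ contributes zero to (3).*

*Proof.* By base change we may fix $N$, $s$ and $L\subset N'$, and integrate only over the stack of extensions (1). The affine space $H=\mathrm{Ext}^1(N,N')$ is a torsor over this stack under the vector group $\mathrm{Hom}(N,N')$. So it suffices to show that the integral over $H$ vanishes.

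On $X\times H$, the sequence
$$0\to N'/L\to M/L\to N\to0$$
splits, because $N$ is locally free and $N'/L$ has affine support. Therefore $H\to\mathcal C$ is isomorphic to a constant map. So is its lift to $\widetilde{\mathcal C}$, since every $\mu_2$-torsor on an affine space is trivial.

Thus $f^*\mathcal J$ is a constant complex on $H$. The linear form $\langle\,\cdot\,,s\rangle$ on $H$ is nonzero by Serre duality, so the integral vanishes by (F4). ∎

If $\theta<0$, then $Z$ is empty and $\mathrm{Wh}_E^\theta=0$. Assume from now on that $\theta\ge0$.

On $Z$ we have $L=N(-D)$ and $L'=N'(D)$ for a divisor $D\in X^{(\theta)}$. With $F=M/L$, there is a diagram with exact rows
$$\begin{array}{ccccccccc}
0&\to&N'&\to&F&\to&N/L&\to&0\\
&&\|&&\downarrow&&\downarrow{\scriptstyle\sigma}\\
0&\to&N'&\to&L'&\to&L'/N'&\to&0.
\end{array}\tag{4}$$
Indeed, for any extension as in the top row, the inclusion $N'\to N'(D)$ extends uniquely to $F$, because $\mathcal O(-D)$ kills $N/L$. By this uniqueness, the middle arrow is, up to a fixed sign, the map $M/L\to L'$ given by the symplectic form.

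The top row is the pullback of the bottom row along $\sigma$. The extension (1), with its map from $L$, is the pullback of the top row along $N\to N/L$. Thus, given $(N,D)$, the following data are equivalent, also in families:

- a point of $Z$;
- an extension of $N/L$ by $N'$;
- an element $\sigma\in\mathrm{Hom}(N/L,L'/N')=H^0(N^{-2}\Omega(D)|_D)$.

So $Z$ is a vector bundle of rank $\theta$ over $T=\mathrm{Bun}_1^{d/2}\times X^{(\theta)}$. The class of (1) is the coboundary of $\sigma$, which gives
$$\langle M,s\rangle=\mathrm{Res}(\sigma s), \tag{5}$$
the sum of the residues along $D$. The opposite sign convention would only replace $\psi$ by $\psi^{-1}$.

Put $V=H^0(N/L)$. The residue pairing identifies $H^0(L'/N')$ with $V^*$. Hence $\sigma$ induces a map $V\to V^*$, whose determinant $\det\sigma$ is a section of the square of $(\det V)^{-1}$.

**Lemma 3.** *The map $f|_Z$ is smooth, and $f^*\mathcal J|_Z\cong\mathrm{ic}\,\mathcal K(\det\sigma)$.*

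*Proof.* Let $\mathcal Q\to\mathcal C$ classify quotients $F\to Q$ of length $\theta$ such that $Q$ is locally generated by one element and the kernel is a line bundle. This is open in the relative Quot scheme. Call the kernel $N'$; this defines $N$. The map $\mathcal Q\to\mathcal C$ is smooth, because the obstruction to deforming the quotient along with $F$ lies in
$$\mathrm{Ext}^1(N',Q)=H^1(X,(N')^{-1}\otimes Q)=0.$$

The sheaf $Q$ is a line bundle on the degree $\theta$ divisor $D$ cut out by its annihilator. By the second description of $Z$ above, a lift of a point of $\mathcal Q$ to $Z$ is an isomorphism $Q\cong N|_D$. Such isomorphisms form an open subset of a vector bundle over $\mathcal Q$. Hence $Z\to\mathcal C$ is smooth. So is its lift $f|_Z$, because the $\mu_2$-gerbe $\widetilde{\mathcal C}\to\mathcal C$ is étale.

By (F1), it remains to identify $f^*W$. The kernel of $F\to L'$ is the torsion subsheaf of $F$, and by (4) it is isomorphic to $\ker\sigma$. So $F$ is a line bundle exactly where $\det\sigma\ne0$. On this locus, by definition, $f^*W=\mathcal K(\beta)$, where $\beta$ is the composite
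$$\lambda(N')^2\cong\lambda(M)=\lambda(L)\lambda(F)\longrightarrow\lambda(L)\lambda(L')\cong\lambda(L)^2. \tag{6}$$
Here $\beta$ is regarded as a section of the square of
$$\lambda(L)\lambda(N')^{-1}\cong\lambda(L)\lambda(N)^{-1}=(\det V)^{-1}.$$

By (4), we have $\lambda(F)=\lambda(N')\det V$ and $\lambda(L')=\lambda(N')\det V^*$. Under these identifications the middle arrow of (6) is $\det\sigma$. All the other maps and identifications are isomorphisms on the whole of $Z$. Therefore $\beta=\gamma\det\sigma$ for an invertible function $\gamma$ on $Z$.

Now $Z$ is a vector bundle over $T$, and $T$ is covered by the connected projective variety $\mathrm{Pic}^{d/2}(X)\times X^{(\theta)}$. So $\gamma$ is constant. It has a square root in $k$, and therefore $\mathcal K(\beta)\cong\mathcal K(\det\sigma)$. ∎

## 4. The Fourier transform

The dual bundle $\check Z\to T$ classifies triples $(N,D,v)$ with $v\in H^0(N^2|_D)$, and the pairing is $\mathrm{Res}(\sigma v)$. The Fourier transform is
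$$\Phi(\mathcal F)=\check{\mathrm{pr}}_!\big(\mathcal F\otimes\mathcal L_\psi(\mathrm{Res}(\sigma v))\big)[\theta],\qquad \check{\mathrm{pr}}:Z\times_T\check Z\to\check Z.$$

Let $\mathrm{Nm}$ denote the norm along $D$, so that $\mathrm{Nm}\,v$ is a section of $(\mathrm{Nm}\,N)^2$. For $D=x_1+\dots+x_\theta$, we have $\mathrm{Nm}\,N=\bigotimes N_{x_i}$ and $\mathrm{Nm}\,v=\prod v(x_i)$.

**Lemma 4.** $\ \Phi(\mathrm{ic}\,\mathcal K(\det\sigma))\cong\mathrm{ic}\,\mathcal K(\mathrm{Nm}\,v)\otimes\mathfrak g^{\otimes\theta}$.

*Proof.* By (F1) and (F2), both sides are simple perverse sheaves after the shift by $\dim Z=\dim\check Z$. It therefore suffices to compare them on the nonempty open substack $U$ where $D$ is reduced and $v$ vanishes nowhere.

We compute equivariantly on the $S_\theta$-cover $\widetilde U\to U$ that orders the points $x_1,\dots,x_\theta$ of $D$. The functions $u_i=\mathrm{Res}_{x_i}(\sigma v)$ identify $Z\times_T\widetilde U$ with $\mathbb A^\theta\times\widetilde U$. The group $S_\theta$ permutes them, and $\mathrm{Res}(\sigma v)=\sum u_i$.

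Over $\widetilde U$ we have $V=\bigoplus N_{x_i}$. The line bundle $(\mathrm{Nm}\,N)(\det V)^{-1}$ has the generator
$$e=\frac{e_1\otimes\dots\otimes e_\theta}{e_1\wedge\dots\wedge e_\theta},$$
which does not depend on the choice of bases $e_i$ of $N_{x_i}$. The map $\sigma:V\to V^*$ is diagonal in these bases, so
$$\det\sigma\cdot\mathrm{Nm}\,v=u_1\cdots u_\theta\,e^2.$$
By (F3), $\mathrm{ic}\,\mathcal K(\det\sigma)$ coincides here with $\mathcal K(\det\sigma)$. Since $S_\theta$ acts on $e$ by the sign character, we obtain an equivariant isomorphism
$$\mathcal K(\det\sigma)\cong\mathrm{sgn}\otimes\mathcal K(\mathrm{Nm}\,v)\otimes\bigotimes_i\mathcal K(u_i).$$

By Künneth and (F4), the Fourier transform on $\widetilde U$ is
$$\mathrm{sgn}\otimes\mathcal K(\mathrm{Nm}\,v)\otimes(\mathfrak g[-1])^{\otimes\theta}[\theta].$$
The line $\mathfrak g[-1]$ lies in odd degree, so $S_\theta$ acts on its $\theta$-th tensor power by the sign character as well. The two signs cancel. The isomorphism with $\mathcal K(\mathrm{Nm}\,v)\otimes\mathfrak g^{\otimes\theta}$ therefore descends to $U$. ∎

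Over a finite field, these two signs are Pellet's formula and the Hasse–Davenport relation; compare [Sa, §2.2].

**Lemma 5.** *Let $(N,s)\in\mathrm{RCov}^d$, and let $D_0\in X^{(\theta)}$ be any divisor, reduced or not. Then $\mathcal K(\mathrm{Nm}\,v)\to\mathrm{ic}\,\mathcal K(\mathrm{Nm}\,v)$ is an isomorphism near the point $z=(N,D_0,s|_{D_0})$ of $\check Z$.*

*Proof.* Write $D_0=\sum n_xx$ with distinct points $x$. Work on a smooth chart of $\mathrm{Bun}_1$. Pull back along the addition map $\prod_xX^{(n_x)}\to X^{(\theta)}$, which is étale near $(n_xx)_x$. Near $z$, the divisor $D$ is then a disjoint union of divisors $D_x$. After trivializing the line bundles involved,
$$\mathrm{Nm}\,v=\prod_xh_x,\qquad h_x=\mathrm{Nm}_{D_x}(v).$$

If $s(x)\ne0$, then $h_x$ is a unit at $z$. The other $h_x$ vanish at $z$, and by (F3) it suffices to show that their differentials are linearly independent. We may check this after restricting to the subvariety on which $N$ is fixed, $v=s|_D$, and only the $D_x$ move.

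If $s(x)=0$, the zero is simple, so in a trivialization of $N$ the section $s$ is a local parameter $t$ at $x$. On our subvariety, up to a unit,
$$h_x=t(y_1)\cdots t(y_{n_x})\qquad\text{for }D_x=y_1+\dots+y_{n_x}.$$
The elementary symmetric functions of the $t(y_i)$ are local coordinates on $X^{(n_x)}$, and this product is the last of them. Different points $x$ give coordinates on different factors. Hence the differentials are independent. ∎

## 5. Proof of the theorem

Define $\varepsilon:\mathrm{RCov}^d\times X^{(\theta)}\to\check Z$ by $\varepsilon(N,s,D)=(N,D,s|_D)$.

By Lemma 2 we may replace $\mathcal X$ by $Z$ in (3). Integrate first over $\sigma$. Lemma 3, formula (5) and base change give
$$\mathrm{Wh}_E^\theta\cong q_{\theta!}\Big(\varepsilon^*\Phi\big(\mathrm{ic}\,\mathcal K(\det\sigma)\big)\otimes AE_{N\Omega^{-1}(-D)}\Big)[\theta+d].$$
Choose a basis of $\mathfrak g$. By Lemmas 4 and 5,
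$$\varepsilon^*\Phi\big(\mathrm{ic}\,\mathcal K(\det\sigma)\big)\cong\varepsilon^*\mathrm{ic}\,\mathcal K(\mathrm{Nm}\,v)\cong\mathcal K(\mathrm{Nm}(s|_D)).$$

The integrand is thus the ordinary sheaf $\mathcal G=\mathcal K(\mathrm{Nm}(s|_D))\otimes AE_{N\Omega^{-1}(-D)}$. On $X^\theta$ the norm is $\prod s(x_i)$. Since $\mathcal K$ and $AE$ are multiplicative, there is an $S_\theta$-equivariant isomorphism
$$\mathrm{sym}^*\mathcal G\cong AE_{N\Omega^{-1}}\otimes(E^*\otimes\mathcal E_0)^{\boxtimes\theta}.$$
The projection formula now gives
$$\mathcal G=(\mathrm{sym}_*\mathrm{sym}^*\mathcal G)^{S_\theta}\cong AE_{N\Omega^{-1}}\otimes(E^*\otimes\mathcal E_0)^{(\theta)}.$$
Summing over $\theta\ge0$ proves the isomorphism in the theorem. Proper base change gives the formula for the fibres.

Finally, let $d>0$. The universal double cover $Y$ is smooth and proper over $\mathrm{RCov}^d$, and $E^*\otimes\mathcal E_0$ is a direct summand of $\phi_*\phi^*E^*$. So the cohomology sheaves of $q_{1!}(E^*\otimes\mathcal E_0)$ are local systems.

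On each fibre, $E^*\otimes\mathcal E_0$ is the extension by zero of a rank one local system on the affine curve $X\setminus\mathrm{div}(s)$. This local system is nontrivial, since it has monodromy $-1$ at each zero of $s$. Hence $H^0$ and $H^2$ vanish, and $q_{1!}(E^*\otimes\mathcal E_0)=\mathcal H[-1]$ for a local system $\mathcal H$. By Künneth,
$$q_{\theta!}(E^*\otimes\mathcal E_0)^{(\theta)}[\theta]=\big((\mathcal H[-1])^{\otimes\theta}\big)^{S_\theta}[\theta]=\textstyle\bigwedge^\theta\mathcal H.$$
Therefore
$$\mathrm{Wh}_E[-d]\cong AE_{N\Omega^{-1}}\otimes\textstyle\bigoplus_{\theta\ge0}\bigwedge^\theta\mathcal H,$$
which is a local system. ∎

## References

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BFGM] A. Braverman, M. Finkelberg, D. Gaitsgory, I. Mirković, *Intersection cohomology of Drinfeld's compactifications*, Selecta Math. 8 (2002); arXiv:math/0012129.

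[De] P. Deligne, *Applications de la formule des traces aux sommes trigonométriques*, in SGA 4½, Lecture Notes in Math. 569 (1977).

[HL] M. Hase-Liu, *A geometric approach to functional equations for general multiple Dirichlet series over function fields*, arXiv:2405.18152.

[La1] G. Laumon, *Transformation de Fourier, constantes d'équations fonctionnelles et conjecture de Weil*, Publ. Math. IHÉS 65 (1987).

[La2] G. Laumon, *Faisceaux automorphes liés aux séries d'Eisenstein*, in Automorphic Forms, Shimura Varieties, and $L$-functions, Vol. I, Academic Press (1990).

[LO] Y. Laszlo, M. Olsson, *Perverse t-structure on Artin stacks*, Math. Z. 261 (2009).

[Ly1] S. Lysenko, *Geometric Whittaker models and Eisenstein series for $\widetilde{\mathrm{SL}}_2$*, arXiv:1211.1596.

[Ly2] S. Lysenko, *Geometric Eisenstein series: twisted setting*, arXiv:1409.4071.

[Ma] H. Maass, *Konstruktion ganzer Modulformen halbzahliger Dimension mit $\vartheta$-Multiplikatoren in einer und zwei Variablen*, Abh. Math. Sem. Hamburg 12 (1937).

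[Sa] W. Sawin, *General multiple Dirichlet series from perverse sheaves*, J. Number Theory 262 (2024), 408–453; arXiv:2209.13072.

[Ta] J. Taylor, *Whittaker coefficients of geometric Eisenstein series*, arXiv:2210.04420.
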